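\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the central limit theorem for quadratic forms of stationary functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
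We give an elementary proof of van Delft's joint central limit theorem for quadratic forms of a stationary Hilbert-valued time series with four moments and summable dependence coefficients. One variance inequality allows us to make the weights constant on short blocks, which turns the statistic into a quadratic form in independent vectors. The same inequality gives tightness. Neither a martingale approximation nor a martingale limit theorem is needed. The proof works under weaker conditions on the weights, which need not be functions of the lag.
\end{abstract}

\noindent\textbf{\textit{AMS subject classification:}} Primary 60F05, 62M15; Secondary 60G10, 60B12.

\section{Introduction}

This note concerns the limit law of the quadratic forms
\begin{equation}\label{eq:Q}
\hat Q_T^{\lambda}=\sum_{s,t=1}^T e^{\im\lambda(t-s)}\,(A_{s,t}X_s)\otimes X_t ,\qquad \lambda\in(-\pi,\pi],
\end{equation}
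where $\{X_t:t\in\Z\}$ is a centered stationary sequence in a separable Hilbert space and the weights $A_{s,t}$ depend on $T$. The leading example is $A_{s,t}=w(b_T(t-s))$ for a window $w$ and a bandwidth $b_T$. In that case $\hat Q^\lambda_T/(2\pi T)$ is the lag window estimator of the spectral density operator
\begin{equation}\label{eq:F}
\F^{\lambda}=\frac1{2\pi}\sum_{h\in\Z}e^{-\im\lambda h}\,\E(X_h\otimes X_0),
\end{equation}
and $\hat Q^0_T/T$ estimates the long-run covariance operator.

For independent real variables, asymptotic normality of quadratic forms is classical \cite{Rotar,deJong}. Wu and Shao \cite{WuShao} and Liu and Wu \cite{LiuWu} treated real-valued functionals of i.i.d.\ innovations by martingale approximation. In function spaces, Panaretos and Tavakoli \cite{PT} proved normality of spectral estimators under cumulant conditions of all orders. Berkes, Horv\'ath and Rice \cite{BHR} did so at frequency zero, for compactly supported windows and with more than four moments. The result that concerns us is Theorem~3.1 of van Delft \cite{vD}. It requires only four moments and summable dependence coefficients, allows general weights, and is joint in several frequencies. Its proof follows the route of \cite{LiuWu}. The process is made $m$-dependent, the form is approximated by a martingale, the conditional variances and pseudovariances of that martingale are shown to converge, and tightness is then verified separately in $T$ and in $m$.

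Our aim is a proof without these martingale steps. It rests on the fact that the centered form is $L^2$-continuous both in the process and, with respect to the Frobenius norm, in the weights. Continuity in the process reduces the problem to finite-dimensional $m$-dependent sequences and yields tightness at once. Continuity in the weights lets us replace a slowly varying weight matrix by one that is constant on small squares and vanishes on the diagonal squares and on thin strips between the squares. The statistic is then \emph{exactly} a quadratic form in independent block sums. These may be taken Gaussian, and a Gaussian quadratic form can be diagonalized.

The ingredients have precedents. Lemma~\ref{lem:mom} is an Efron--Stein argument \cite{ES} for Wu's dependence measure \cite{Wu}; for scalar inequalities of this kind see \cite{LiuWu} and \cite[Proposition~8]{XW}. Simultaneous truncation of the memory and of the dimension is used in \cite{BHR}. Peligrad and Utev \cite{PU} averaged slowly varying coefficients of \emph{linear} forms over blocks. The use of Lindeberg's replacement method for quadratic forms goes back to Rotar' \cite{Rotar}, and the criterion that the operator norm be small relative to the Frobenius norm appears in \cite{deJong}. Big and small blocks are Bernstein's device. When they are applied to lag window estimators, as in \cite{Ros,ShaoWu}, the blocks are longer than the window. Ours are much shorter than the window, which is why the weights need not be concentrated near the diagonal. What we add is this reduction to independent variables, and the observation that it gives the whole theorem.

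Section~\ref{sec:frame} fixes the notation. The theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:sd} specializes it to lag window estimators. The three auxiliary statements are proved in the Appendix. We use no result of \cite{vD}. Apart from elementary inequalities, we rely only on martingale convergence, Prokhorov's theorem and the uniqueness theorem for characteristic functionals.

\section{Framework}\label{sec:frame}

Let $H$ be the complexification of a real separable Hilbert space, with conjugation $x\mapsto\bar x$ and an inner product that is linear in its first argument. We write $\|\cdot\|_\op$ for the operator norm and $\|\cdot\|_\HS$ for the Hilbert--Schmidt (Frobenius) norm. The Hilbert--Schmidt operators on $H$ form the Hilbert space $S_2(H)$ with inner product $\ip{\cdot}{\cdot}_S$. With $(x\otimes y)u=\ip uy x$ we have
\[
\|x\otimes y\|_\HS=\|x\|\,\|y\|,\qquad \ip{x\otimes y}{G}_S=\ip{x}{Gy}.
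\]
The adjoint of an operator $G$ is $G^\dagger$, its conjugate is $\bar Gx=\overline{G\bar x}$, and its transpose is $G^\top=\bar G^\dagger$. We put $(A\widetilde\otimes B)G=AGB^\dagger$. On $S_2(H)^d$ we use the real inner product
\[
[R,U]=\Re\sum_{j=1}^d\ip{R_j}{U_j}_S ,
\]
and we write $AU=(AU_j)_{j\le d}$. For a centered random element $R$ of $S_2(H)^d$, the covariance and pseudocovariance operators are $\Gamma_{jk}G=\E\ip{G}{R_k}_SR_j$ and $\Sigma_{jk}G=\E\ip{G}{\bar R_k}_SR_j$. Since $(\Re z)^2=\frac12(|z|^2+\Re z^2)$, the variance of $[R,U]$ is
\begin{equation}\label{eq:v}
v(U)=\frac12\Re\sum_{j,k=1}^d\ip{\Gamma_{jk}U_k+\Sigma_{jk}\bar U_k}{U_j}_S .
\end{equation}
Such an $R$ is complex Gaussian if $\E e^{\im[R,U]}=e^{-v(U)/2}$ for all $U$.

Let $\{\epsilon_j:j\in\Z\}$ be i.i.d.\ elements of a measurable space, and let $\{\epsilon_j'\}$ be an independent copy. If $\zeta$ is a Hilbert-valued function of $\{\epsilon_j\}$, we put $\|\zeta\|_p=(\E\|\zeta\|^p)^{1/p}$ and denote by $\zeta^{\{j\}}$ the result of replacing $\epsilon_j$ by $\epsilon_j'$. For a sequence $W=\{W_t\}$ of such variables in $L^4$, stationary or not, let
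\[
\delta_k(W)=\sup_t\big\|W_t-W_t^{\{t-k\}}\big\|_4,\qquad \Delta(W)=\sum_{k\in\Z}\delta_k(W).
\]
Finally, $\eta(x)=1$ if $x\in2\pi\Z$ and $\eta(x)=0$ otherwise. Unspecified limits are taken as $T\to\infty$.

\section{Main result}\label{sec:main}

The condition on the process is that of \cite[Assumption~3.1]{vD}.

\begin{assumption}\label{as:X}
The sequence $X_t=g(\epsilon_t,\epsilon_{t-1},\dots)$ takes values in the real part of $H$, is centered and in $L^4$, and satisfies $\sum_{k\ge0}\nu_k<\infty$, where $\nu_k=\|X_k-\E[X_k\mid\epsilon_j,\,j\ne0]\|_4$.
\end{assumption}

The variables $X_k$ and $X_k^{\{0\}}$ have the same conditional law given $\{\epsilon_j:j\neq0\}$. Hence $\delta_k(X)\le2\nu_k$ and $\Delta(X)<\infty$. All our moment estimates come from the following lemma, which is proved in Appendix~\ref{app:mom}.

\begin{lemma}\label{lem:mom}
Let $V$ and $W$ be centered sequences in $L^4$, with values in the same real or complex separable Hilbert space, such that $\Delta(V),\Delta(W)<\infty$. Let $B_t$ and $B_{s,t}$ be bounded operators, of which finitely many are nonzero.
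\begin{enumerate}
\item[(i)] $\|\sum_tB_tW_t\|_4\le2\Delta(W)\big(\sum_t\|B_t\|_\op^2\big)^{1/2}$.
\item[(ii)] Let $\zeta=\sum_{s,t}\ip{B_{s,t}V_s}{W_t}$ or, if the $B_{s,t}$ are scalars, $\zeta=\sum_{s,t}B_{s,t}V_s\otimes W_t$. Then
\[
\|\zeta-\E\zeta\|_2\le4\Delta(V)\Delta(W)\Big(\sum_{s,t}\|B_{s,t}\|_\op^2\Big)^{1/2}.
\]
\item[(iii)] $\sum_h\|\E(V_h\otimes W_0)\|_\HS\le\Delta(V)\Delta(W)$.
\end{enumerate}
\end{lemma}

By (iii), the series \eqref{eq:F} converges absolutely, and its sum is Hermitian. We turn to the weights, whose dependence on $T$ we suppress.

\begin{assumption}\label{as:A}
The $A_{s,t}=A_{t,s}$ are bounded operators on $H$ that vanish unless $1\le s,t\le T$. With $F_T^2=\sum_{s,t}\|A_{s,t}\|_\op^2>0$,
\begin{enumerate}
\item[(a)] $\sum_{s,t\in\Z}\|A_{s+1,t}-A_{s,t}\|_\op^2=o(F_T^2)$;
\item[(b)] for all $u,u'\in H$, the $T\times T$ matrix $(\ip{A_{s,t}u}{u'})_{s,t}$ has operator norm $o(F_T)$.
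\end{enumerate}
\end{assumption}

Thus the weights vary slowly and no single direction in time dominates. The next lemma, proved in Appendix~\ref{app:w}, shows that this is implied by \cite[Assumption~3.2]{vD}.

\begin{lemma}\label{lem:w}
Let $A_{s,t}=A_{t-s}$ for $1\le s,t\le T$, where $A_h=A_{-h}$, and put $\varrho_T^2=\sum_{h=1}^T\|A_h\|_\op^2$. Assumption~\ref{as:A} holds if
\begin{gather}
T\varrho_T^2=O(F_T^2),\qquad \sum_{h=1}^T\|A_h-A_{h-1}\|_\op^2=o(\varrho_T^2),\label{eq:c1}\\
\sum_{1\le s<j<T}\Big\|\sum_{t=j+1}^TA_{t-s}\widetilde\otimes A_{t-j}\Big\|_\op^2=o(F_T^4).\label{eq:c2}
\end{gather}
\end{lemma}

These are conditions (i), (iii) and (iv) of that assumption; its condition (ii) is not needed. In \cite{vD}, condition \eqref{eq:c2} is written with $\phi_h=e^{\im\lambda h}A_h$, which only multiplies each inner sum by a constant of modulus one.

Given $\lambda_1,\dots,\lambda_d\in(-\pi,\pi]$, define operators on $S_2(H)$ by
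\begin{equation}\label{eq:cov}
\begin{aligned}
\Gamma_{jk}G&=4\pi^2\,\F^{\lambda_j}\big\{\eta(\lambda_j-\lambda_k)\,G+\eta(\lambda_j+\lambda_k)\,G^\top\big\}\F^{\lambda_j},\\
\Sigma_{jk}G&=4\pi^2\,\F^{\lambda_j}\big\{\eta(\lambda_j+\lambda_k)\,G+\eta(\lambda_j-\lambda_k)\,G^\top\big\}\F^{\lambda_j}.
\end{aligned}
\end{equation}
From now on, $v$ is the form \eqref{eq:v} built from these operators.

\begin{thm}[asymptotic normality]\label{thm:main}
Let Assumptions~\ref{as:X} and~\ref{as:A} hold, and put $\xi_T=F_T^{-1}(\hat Q_T^{\lambda_j}-\E\hat Q_T^{\lambda_j})_{j\le d}$.
\begin{enumerate}
\item[(i)] If the $A_{s,t}$ are real multiples of the identity, then $\xi_T$ converges in distribution in $S_2(H)^d$ to a centered complex Gaussian element $\breve Q$ with covariance $\Gamma$ and pseudocovariance $\Sigma$.
\item[(ii)] For arbitrary operator weights and every $U\in S_2(H)^d$,
\[
\E e^{\im[\xi_T,U]}-e^{-\sigma_T^2(U)/2}\to0,\qquad\text{where}\quad \sigma_T^2(U)=F_T^{-2}\sum_{s,t}v(A_{s,t}^\dagger U).
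\]
\end{enumerate}
\end{thm}

For distinct frequencies in $[0,\pi]$ the off-diagonal terms of \eqref{eq:cov} vanish, so the components of $\breve Q$ are independent.

\begin{remark}[relation to \cite{vD}]
Part (i), together with Lemma~\ref{lem:w}, is \cite[Theorem~3.1]{vD}. The weights there are introduced as operators, but the display preceding \cite[Assumption~3.2]{vD} requires $\phi x\otimes y=x\otimes\phi^\dagger y$. Applying both sides to $y$ shows that every $x$ is an eigenvector of $\phi$, so $\phi$ is a scalar. The Hermitian symmetry $\phi_{-h}=\phi_h^\dagger$ used there then makes $A_h$ real.

If that identity is dropped, the conclusion of (i) is false. Let $\{e_l\}$ be a real orthonormal basis, let $X_t=\epsilon_te_1$ with standard normal $\epsilon_t$, and let $a_h$ be real weights satisfying \eqref{eq:c1} and \eqref{eq:c2}. Multiplying $a_h$ by a self-adjoint operator of norm one preserves these conditions. The operator $e_2\otimes e_2$ gives $\xi_T=0$, although $\Gamma\neq0$. The reflection that exchanges $e_1$ and $e_T$ gives components that are nondegenerate random multiples of $e_T\otimes e_1$, so $\xi_T$ is not even tight. Part (ii) is the statement that remains true for all operator weights.

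Two details of the covariance formulas should also be noted. In the notation of \cite{vD}, the map $G\mapsto\F^\lambda G^\top\F^\lambda$ is $\F^{(\lambda)}\widetilde\otimes_\top\F^{(-\lambda)}$. It appears in this form in Theorem~4.2 there, while the minus sign is missing in Theorem~3.1. Also, \eqref{eq:cov} spells out the shorthand $\eta(\lambda_j\pm\lambda_k)$: the two signs exchange $\Gamma$ and $\Sigma$, as they must because $\hat Q_T^{-\lambda}$ is the conjugate of $\hat Q_T^\lambda$ for real weights.
\end{remark}

We shall reduce the theorem to the following finite-dimensional statement, which is proved in Appendix~\ref{app:clt}. Here $x\cdot y$ is the Euclidean inner product, and $(\nabla K)_{s,t}=K_{s+1,t}-K_{s,t}$.

\begin{prop}\label{prop:clt}
Fix $m$ and $n$. Let $W_t$ be a centered $\R^n$-valued function of $\epsilon_{t-m},\dots,\epsilon_t$, with $\sup_t\|W_t\|_4<\infty$. Suppose that the covariance matrix of $|I|^{-1/2}\sum_{t\in I}W_t$ tends to $\Lambda$ as $|I|\to\infty$, uniformly over intervals $I\subset\Z$. For each $T$, let $K=(K_{s,t})_{s,t\in\Z}$ be a real symmetric matrix made of $n\times n$ blocks, finitely many of them nonzero, such that
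\[
\|K\|_\HS=O(1),\qquad\|\nabla K\|_\HS\to0,\qquad\|K\|_\op\to0 .
\]
Let $\psi_T=\sum_{s,t}W_s\cdot K_{s,t}W_t$, and let $Z,Z'$ be independent $N(0,\Lambda)$ vectors. Then
\[
\E e^{\im(\psi_T-\E\psi_T)}-\exp\Big(-\sum_{s,t}\E(Z\cdot K_{s,t}Z')^2\Big)\to0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: truncation.} Let $\Pi_m$ be the orthogonal projection onto the span $H_m$ of the first $m$ vectors of a real orthonormal basis, and put
\[
Y_t=\Pi_m\E[X_t\mid\epsilon_{t-m},\dots,\epsilon_t].
\]
For $0\le k\le m$ we have $Y_t-Y_t^{\{t-k\}}=\Pi_m\E[X_t-X_t^{\{t-k\}}\mid\epsilon_{t-m},\dots,\epsilon_t,\epsilon'_{t-k}]$, and for other $k$ the left side is zero. Hence $\delta_k(Y)\le\delta_k(X)$. Martingale convergence gives $\|X_0-Y_0\|_4\to0$ as $m\to\infty$. By dominated convergence,
\[
\theta_m:=\Delta(X-Y)\le2\sum_k\min\{\delta_k(X),\|X_0-Y_0\|_4\}\to0\qquad(m\to\infty).
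\]
Let $\xi_{T,m}$, $\F_m^\lambda$, $v_m$ and $\sigma_{T,m}^2$ be defined with $Y$ in place of $X$. Write
\[
X_s\otimes X_t-Y_s\otimes Y_t=(X_s-Y_s)\otimes X_t+Y_s\otimes(X_t-Y_t)
\]
and note that $\ip{Ax\otimes y}{U_j}_S=\ip{U_j^\dagger Ax}{y}$. Lemma~\ref{lem:mom}(ii) gives, for all $T$,
\begin{align}
\big\|[\xi_T-\xi_{T,m},U]\big\|_2&\le8\Delta(X)\,\theta_m\sum_j\|U_j\|_\HS,\label{eq:weak}\\
\|\xi_T-\xi_{T,m}\|_2&\le8\sqrt d\,\Delta(X)\,\theta_m\qquad\text{if the weights are scalar.}\label{eq:strong}
\end{align}
Similarly, Lemma~\ref{lem:mom}(iii) gives $\|\F^\lambda-\F_m^\lambda\|_\HS\le\Delta(X)\theta_m/\pi$. So $v_m\to v$ uniformly on the unit ball, and therefore $\sup_T|\sigma^2_{T,m}(U)-\sigma_T^2(U)|\to0$ as $m\to\infty$. In view of \eqref{eq:weak}, it suffices to prove (ii) for $Y$ with $m$ fixed.

\smallskip
\emph{Step 2: proof of (ii) for $Y$.} Regard $H_m^d$ as a real Euclidean space $\R^n$ and put $W_t=(e^{-\im\lambda_jt}Y_t)_{j\le d}$. For $x,y\in H_m^d$ let
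\[
R(x,y)=2^{-1/2}(x_j\otimes y_j+y_j\otimes x_j)_{j\le d},
\]
and define symmetric $n\times n$ matrices $K_{s,t}=K_{t,s}$ by
\[
x\cdot K_{s,t}y=\frac1{\sqrt2\,F_T}\,[R(x,y),A_{s,t}^\dagger U].
\]
Because $A_{s,t}=A_{t,s}$, we have $[\xi_{T,m},U]=\psi_T-\E\psi_T$. Each of the $n^2$ entries of $K_{s,t}$ is a finite sum of terms $F_T^{-1}\Re\ip{A_{s,t}u}{u'}$, where $u$ and $u'$ do not depend on $s$, $t$ or $T$. The three conditions on $K$ in Proposition~\ref{prop:clt} therefore follow from the definition of $F_T$ and from Assumption~\ref{as:A}(a) and (b), respectively.

To find $\Lambda$, let $D_I^\lambda=|I|^{-1/2}\sum_{t\in I}e^{-\im\lambda t}Y_t$. Geometric sums with ratio $e^{\im x}\neq1$ are bounded, so for real $\lambda$ and $\omega$,
\[
\E(D_I^\lambda\otimes D_I^\omega)=\sum_{|h|\le m}e^{-\im\lambda h}\,\E(Y_h\otimes Y_0)\,\frac1{|I|}\sum_{t\in I\cap(I-h)}e^{\im(\omega-\lambda)t}\;\longrightarrow\;2\pi\eta(\lambda-\omega)\F_m^\lambda
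\]
as $|I|\to\infty$, uniformly in the position of $I$. The conjugate of $D_I^\omega$ is $D_I^{-\omega}$. Hence $\Lambda$ exists, and $Z\sim N(0,\Lambda)$ satisfies
\[
\E(Z_j\otimes Z_k)=2\pi\eta(\lambda_j-\lambda_k)\F_m^{\lambda_j},\qquad \E(Z_j\otimes\bar Z_k)=2\pi\eta(\lambda_j+\lambda_k)\F_m^{\lambda_j}.
\]
Let $R=R(Z,Z')$. Since $Z$ and $Z'$ are i.i.d.\ and $\ip{Gx}{y}=\ip{G^\top\bar y}{\bar x}$,
\begin{align*}
\E\ip G{R_k}_SR_j&=\E\big\{\big(\ip{GZ_k'}{Z_k}+\ip{GZ_k}{Z_k'}\big)\,Z_j\otimes Z_j'\big\}\\
&=\E(Z_j\otimes Z_k)\,G\,\E(Z_k\otimes Z_j)+\E(Z_j\otimes\bar Z_k)\,G^\top\,\E(\bar Z_k\otimes Z_j).
\end{align*}
This is the first line of \eqref{eq:cov} with $\F_m$ in place of $\F$. Conjugating $Z_k$ and $Z_k'$ gives the second line. Thus $\E[R,U]^2=v_m(U)$ for every $U$, and
\[
\sum_{s,t}\E(Z\cdot K_{s,t}Z')^2=\frac1{2F_T^2}\sum_{s,t}v_m(A_{s,t}^\dagger U)=\frac12\sigma_{T,m}^2(U).
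\]
Proposition~\ref{prop:clt} now gives (ii).

\smallskip
\emph{Step 3: proof of (i).} For real scalar weights $\sigma_T^2(U)=v(U)$, so $\E e^{\im[\xi_T,U]}\to e^{-v(U)/2}$ by (ii). For fixed $m$, the $\xi_{T,m}$ lie in the finite-dimensional space $S_2(H_m)^d$ and are bounded in $L^2$ by Lemma~\ref{lem:mom}(ii). Let $\varepsilon>0$. By \eqref{eq:strong} and Markov's inequality, for each integer $r\ge1$ there is a compact set whose closed $1/r$-neighbourhood contains $\xi_T$ with probability at least $1-2^{-r}\varepsilon$, for all $T$. The intersection of these neighbourhoods is closed and totally bounded, so $\{\xi_T\}$ is tight. Every limit point has characteristic functional $e^{-v(U)/2}$, and (i) follows from Prokhorov's theorem.
\end{proof}

\section{Estimation of the spectral density operator}\label{sec:sd}

Let $\hat\F^\lambda_T=\hat Q_T^\lambda/(2\pi T)$ with $A_{s,t}=w(b_T(t-s))$ for $1\le s,t\le T$. We use the windows of \cite[Assumption~4.1]{vD}.

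\begin{assumption}\label{as:win}
The real function $w$ is even, bounded, continuous outside a finite set, and tends to $1$ at the origin. As $b\to0$, we have $b\sum_hw^2(bh)\to\kappa:=\int w^2<\infty$. As $M\to\infty$, we have $\tau_M:=\sup_{0<b\le1}b\sum_{|h|\ge M/b}w^2(bh)\to0$.
\end{assumption}

\begin{cor}
Let Assumptions~\ref{as:X} and~\ref{as:win} hold, and let $b_T\to0$ and $b_TT\to\infty$. Then $\sqrt{b_TT}\,(\hat\F_T^{\lambda_j}-\E\hat\F_T^{\lambda_j})_{j\le d}$ converges in distribution in $S_2(H)^d$ to $\sqrt\kappa\,\breve Q/(2\pi)$.
\end{cor}

\begin{proof}
Write $b=b_T$. In each estimate we split the lags at $|h|=M/b$ and let first $T\to\infty$ and then $M\to\infty$. To begin with, $F_T^2=\sum_{|h|<T}(T-|h|)w^2(bh)\sim\kappa T/b$.

The sum in Assumption~\ref{as:A}(a) is at most $T\sum_h|w(bh)-w(bh-b)|^2+O(1/b)$. In this series the lags $|h|\le M/b+1$ contribute $o(1/b)$ by bounded convergence, and the others contribute at most $4\tau_M/b$. This gives (a).

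For (b), the part of the weight matrix with $|t-s|<M/b$ has absolute row and column sums $O(M/b)$, so its operator norm is $O(M/b)=o(F_T)$. The rest has Frobenius norm at most $(\tau_MT/b)^{1/2}$. Theorem~\ref{thm:main}(i) therefore applies.
\end{proof}

This is the central limit theorem of \cite[Theorem~4.2]{vD}, where the factor $\kappa$ in the covariance is printed as $\kappa^2$.

\appendix

\section{Moment inequalities}\label{app:mom}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
For $x,y$ in a Hilbert space, squaring the expansion of $\|x+y\|^2$ gives
\[
\|x+y\|^4\le\|x\|^4+4\|x\|^2\Re\ip xy+8\|x\|^2\|y\|^2+3\|y\|^4 .
\]
If $\E[D\mid S]=0$, taking expectations and using Cauchy--Schwarz yields $\|S+D\|_4^2\le\|S\|_4^2+4\|D\|_4^2$. By induction, martingale differences satisfy
\begin{equation}\label{eq:burk}
\Big\|\sum_jD_j\Big\|_4^2\le4\sum_j\|D_j\|_4^2 .
\end{equation}
Let $\G_j=\sigma(\epsilon_i:i\le j)$. For a function $\zeta\in L^p$ of the innovations, put
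\[
\mathcal P_j\zeta=\E[\zeta\mid\G_j]-\E[\zeta\mid\G_{j-1}]=\E[\zeta-\zeta^{\{j\}}\mid\G_j].
\]
By martingale convergence and the zero--one law, $\zeta-\E\zeta=\sum_j\mathcal P_j\zeta$ in $L^p$. Orthogonality for $p=2$ and \eqref{eq:burk} for $p=4$ give
\begin{equation}\label{eq:ES}
\|\zeta-\E\zeta\|_2^2\le\sum_j\|\zeta-\zeta^{\{j\}}\|_2^2,\qquad\|\zeta-\E\zeta\|_4^2\le4\sum_j\|\zeta-\zeta^{\{j\}}\|_4^2 .
\end{equation}
We combine this with Young's inequality $\|\delta*r\|_{\ell^2}\le\|\delta\|_{\ell^1}\|r\|_{\ell^2}$.

(i) For $\zeta=\sum_tB_tW_t$ we have $\|\zeta-\zeta^{\{j\}}\|_4\le\sum_t\delta_{t-j}(W)\|B_t\|_\op$. Apply \eqref{eq:ES} and Young's inequality.

(ii) Let $x\star y$ stand for $\ip xy$ or $x\otimes y$, according to the case. In both cases $\|x\star y\|\le\|x\|\|y\|$ and $(B_{s,t}x)\star y=x\star(B_{s,t}^\dagger y)$. Hence
\[
\zeta-\zeta^{\{j\}}=\sum_s\big(V_s-V_s^{\{j\}}\big)\star\Big(\sum_tB_{s,t}^\dagger W_t\Big)+\sum_t\Big(\sum_sB_{s,t}V_s^{\{j\}}\Big)\star\big(W_t-W_t^{\{j\}}\big).
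\]
Put $r_s^2=\sum_t\|B_{s,t}\|_\op^2$ and $\tilde r_t^{\,2}=\sum_s\|B_{s,t}\|_\op^2$. The sequence $V^{\{j\}}$ has the law of $V$, so H\"older's inequality and (i) give
\[
\|\zeta-\zeta^{\{j\}}\|_2\le2\Delta(W)\sum_s\delta_{s-j}(V)\,r_s+2\Delta(V)\sum_t\delta_{t-j}(W)\,\tilde r_t .
\]
Again apply \eqref{eq:ES} and Young's inequality.

(iii) By orthogonality, $\E(V_h\otimes W_0)=\sum_j\E(\mathcal P_jV_h\otimes\mathcal P_jW_0)$. The norm of this is at most $\sum_j\delta_{h-j}(V)\delta_{-j}(W)$. Sum over $h$.
\end{proof}

\section{Normal approximation in finite dimensions}\label{app:clt}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Note that $\Delta(W)\le2(m+1)\sup_t\|W_t\|_4<\infty$. Choose integers $\ell=\ell_T\to\infty$ such that $\ell\,\|\nabla K\|_\HS\to0$. Cut $\Z$ into consecutive intervals $J_p$ of length $\ell+m$, and let $I_p$ consist of the first $\ell$ points of $J_p$. The block sums
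\[
S_p=\ell^{-1/2}\sum_{t\in I_p}W_t
\]
are independent and centered, and $\|S_p\|_4\le2\Delta(W)$ by Lemma~\ref{lem:mom}(i). Their covariance matrices $\Lambda_p$ tend to $\Lambda$ uniformly in $p$.

\smallskip
\emph{Step 1: averaging the weights.} Let $P$ be the orthogonal projection of $\ell^2(\Z;\R^n)$ onto the sequences that are constant on each $I_p$ and zero elsewhere. Replacing a sequence $x$ on each $J_p$ by its mean moves it by at most $(\ell+m)\|\nabla x\|$, by Cauchy--Schwarz. Setting the result to zero on the sets $J_p\setminus I_p$ moves it by at most a further $\sqrt{m/\ell}\,\|x\|$, and gives an element of the range of $P$. So $\|x-Px\|\le(\ell+m)\|\nabla x\|+\sqrt{m/\ell}\,\|x\|$. Applying this to the columns of the symmetric matrix $K$, we obtain
\[
\|K-PKP\|_\HS\le2\|K-PK\|_\HS\le2(\ell+m)\|\nabla K\|_\HS+2\sqrt{m/\ell}\,\|K\|_\HS\to0 .
\]
The matrix $PKP$ equals the average of the $K_{s,t}$ on each square $I_p\times I_q$ and is zero elsewhere. Let $K^\circ$ be obtained from it by deleting the diagonal squares $I_p\times I_p$. Then
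\[
\|PKP-K^\circ\|_\HS^2\le\sum_p\sum_{s,t\in I_p}\|K_{s,t}\|_\HS^2\le\ell\sum_t\max_s\|K_{s,t}\|_\HS^2\le2\ell\,\|K\|_\HS\|\nabla K\|_\HS\to0 .
\]
The last inequality follows by writing $\|K_{s,t}\|_\HS^2=\sum_{i<s}(\|K_{i+1,t}\|_\HS^2-\|K_{i,t}\|_\HS^2)$ and using Cauchy--Schwarz. Hence $\|K-K^\circ\|_\HS\to0$.

Let $B_{p,q}/\ell$ be the value of $K^\circ$ on $I_p\times I_q$. The symmetric matrix $B$ represents $K^\circ$ in an orthonormal basis of the range of $P$. Therefore
\[
B_{p,p}=0,\qquad\|B\|_\HS=O(1),\qquad\|B\|_\op\le\|K\|_\op+\|K-K^\circ\|_\HS\to0 .
\]
By Lemma~\ref{lem:mom}(ii) with the weights $K-K^\circ$, the variable $\psi_T-\E\psi_T$ differs by $o(1)$ in $L^2$ from the centered variable
\[
\sum_{s,t}W_s\cdot K^\circ_{s,t}W_t=\sum_{p\ne q}S_p\cdot B_{p,q}S_q .
\]

\emph{Step 2: Gaussian replacement.} In this finite sum, replace the $S_p$ one at a time by independent vectors $N_p\sim N(0,\Lambda_p)$. Just before $S_p$ is replaced, the sum has the form $\alpha+2S_p\cdot\Xi$, where $(\alpha,\Xi)$ is independent of $S_p$ and $N_p$. Here $\Xi=\sum_{q\neq p}B_{p,q}\tilde S_q$, and each $\tilde S_q$ is $S_q$ or $N_q$. Put $r_p^2=\sum_q\|B_{p,q}\|_\HS^2\le n\|B\|_\op^2$. By \eqref{eq:burk}, $\|\Xi\|_4=O(r_p)$ uniformly in $p$. The vectors $S_p$ and $N_p$ have the same first and second moments, so Taylor's formula gives
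\[
\big|\E e^{\im(\alpha+2S_p\cdot\Xi)}-\E e^{\im(\alpha+2N_p\cdot\Xi)}\big|\le\tfrac43\,\E\|\Xi\|^3\,\big(\E\|S_p\|^3+\E\|N_p\|^3\big)=O(r_p^3).
\]
The total error is of order $\sum_pr_p^3\le\sqrt n\,\|B\|_\op\|B\|_\HS^2\to0$.

\smallskip
\emph{Step 3: diagonalization.} The resulting sum has the law of $z\cdot Mz$, where $z$ is standard normal and $M$ is the symmetric matrix with blocks $\Lambda_p^{1/2}B_{p,q}\Lambda_q^{1/2}$. Its eigenvalues $\beta_k$ satisfy $\sum_k\beta_k=0$, $\sum_k\beta_k^2=O(1)$ and $\max_k|\beta_k|\to0$. Thus
\[
\E e^{\im z\cdot Mz}=\prod_k(1-2\im\beta_k)^{-1/2}=\exp\Big(-\sum_k\beta_k^2+O\Big(\sum_k|\beta_k|^3\Big)\Big)=\exp\big(-\|M\|_\HS^2\big)+o(1).
\]
Finally, $\Lambda_p^{1/2}\to\Lambda^{1/2}$ uniformly in $p$ and $\|K-K^\circ\|_\HS\to0$, so
\[
\|M\|_\HS^2=\sum_{s,t}\|\Lambda^{1/2}K^\circ_{s,t}\Lambda^{1/2}\|_\HS^2+o(1)=\sum_{s,t}\E(Z\cdot K_{s,t}Z')^2+o(1).\qedhere
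\]
\end{proof}

\section{Conditions on the weights}\label{app:w}

\begin{proof}[Proof of Lemma~\ref{lem:w}]
By \eqref{eq:c1}, $\|A_0\|_\op\le\|A_1\|_\op+\|A_1-A_0\|_\op=O(\varrho_T)$ and $\varrho_T^2=O(F_T^2/T)$. Separating the boundary rows $s=0$ and $s=T$, we see that the sum in Assumption~\ref{as:A}(a) is at most
\[
2T\sum_{h=1}^T\|A_h-A_{h-1}\|_\op^2+2\big(\|A_0\|_\op^2+\varrho_T^2\big)=o(F_T^2).
\]
For (b), let $u,u'$ be unit vectors and put $\gamma_h=\ip{A_hu}{u'}$. The matrix in question is $L+L^\top+\gamma_0\,\mathrm{Id}$, where $L_{t,s}=\gamma_{t-s}$ for $1\le s<t\le T$ and $L_{t,s}=0$ otherwise. The diagonal entries of $L^\dagger L$ are at most $\varrho_T^2$. For $s<j$,
\[
(L^\dagger L)_{j,s}=\sum_{t=j+1}^T\gamma_{t-s}\bar\gamma_{t-j}=\Big\langle\sum_{t=j+1}^T(A_{t-s}\widetilde\otimes A_{t-j})(u\otimes u),\,u'\otimes u'\Big\rangle_S .
\]
So \eqref{eq:c2} gives $\|L\|_\op^4\le\|L^\dagger L\|_\HS^2\le T\varrho_T^4+o(F_T^4)=o(F_T^4)$. Since also $|\gamma_0|=O(\varrho_T)=o(F_T)$, condition (b) follows.
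\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BHR} I.~Berkes, L.~Horv\'ath and G.~Rice. On the asymptotic normality of kernel estimators of the long run covariance of functional time series. \emph{J. Multivariate Anal.} 144 (2016), 150--175.
\bibitem{deJong} P.~de Jong. A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} 75 (1987), 261--277.
\bibitem{ES} B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Ann. Statist.} 9 (1981), 586--596.
\bibitem{LiuWu} W.~Liu and W.~B. Wu. Asymptotics of spectral density estimates. \emph{Econometric Theory} 26 (2010), 1218--1245.
\bibitem{PT} V.~M. Panaretos and S.~Tavakoli. Fourier analysis of stationary time series in function space. \emph{Ann. Statist.} 41 (2013), 568--603.
\bibitem{PU} M.~Peligrad and S.~Utev. Central limit theorem for stationary linear processes. \emph{Ann. Probab.} 34 (2006), 1608--1622.
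\bibitem{Ros} M.~Rosenblatt. Asymptotic normality, strong mixing and spectral density estimates. \emph{Ann. Probab.} 12 (1984), 1167--1180.
\bibitem{Rotar} V.~I. Rotar'. Some limit theorems for polynomials of second degree. \emph{Theory Probab. Appl.} 18 (1973), 499--507.
\bibitem{ShaoWu} X.~Shao and W.~B. Wu. Asymptotic spectral theory for nonlinear time series. \emph{Ann. Statist.} 35 (2007), 1773--1801.
\bibitem{vD} A.~van Delft. A note on quadratic forms of stationary functional time series under mild conditions. \emph{Stochastic Process. Appl.} 130 (2020), 4206--4251. Statement numbers refer to arXiv:1905.13186, version dated November 25, 2022.
\bibitem{Wu} W.~B. Wu. Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 14150--14154.
\bibitem{WuShao} W.~B. Wu and X.~Shao. A limit theorem for quadratic forms and its applications. \emph{Econometric Theory} 23 (2007), 930--951.
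\bibitem{XW} H.~Xiao and W.~B. Wu. Asymptotic inference of autocovariances of stationary processes. arXiv:1105.3423 (2011).
\end{thebibliography}

\end{document}
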